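\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[scale=0.74]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On the Hilbert scheme of rank loci of alternating three-forms}
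\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An alternating three-form in $n$ variables stratifies $\PP^{n-1}$ by the rank of its contractions. For $n\geq 10$ we prove that every rank locus of positive dimension and codimension at least three determines the general form, and that $\PP(\Lambda^3\C^n)$ is birational to a generically smooth component of the Hilbert scheme. In particular, Peskine varieties form locally complete families of Fano varieties. The proof rests on a resolution of the normal sheaf of a locus defined by Pfaffians of any order. The same resolution shows that general Pfaffian subschemes of positive dimension are unobstructed.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a complex vector space of dimension $n$, let $V=W^*$, and let $\omega\in\Lambda^3V$. The points $x\in\PP(W)$ at which the two-form $\omega(x,\cdot,\cdot)$ has rank at most $2k$ form the \emph{rank locus} $X_k(\omega)$.

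Several remarkable varieties arise in this way. For $n=8$ one finds the projection of $\PP^2\times\PP^2$ to $\PP^7$. For $n=9$ the rank loci are a Coble cubic and the abelian surface along which it is singular; the correspondence between these surfaces and three-forms is worked out in \cite{GSW,RS}. For $n=10$ one obtains the Peskine sixfold in $\PP^9$, a Fano variety closely tied to the hyperk\"ahler fourfolds of Debarre and Voisin \cite{DV,BFM,BS}. As $n$ grows, rank loci of higher and higher codimension appear. If we set
\[
c=n-1-2k,\qquad g=\binom c2,
\]
the expected codimension of $X_k(\omega)$ is $g$.

Two questions present themselves: whether $X_k(\omega)$ determines $\omega$, and whether its deformations are again rank loci. Both concern the rational map
\begin{equation}\label{rho}
\rho:\PP(\Lambda^3V)\dashrightarrow\HH,\qquad [\omega]\mapsto [X_k(\omega)],
\end{equation}
where $\HH$ is the union of the components of the Hilbert scheme of $\PP(W)$ which contain the general rank locus.

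For linear systems of \emph{two}-forms, the analogous map was studied by Fania and Mezzetti \cite{FM}, Faenzi and Fania \cite{FF} and Tanturri \cite{Ta}. For three-forms the closest work is that of De Poi, Faenzi, Mezzetti and Ranestad \cite{DFMR}. They study the Hilbert scheme, in the Grassmannian, of the congruence of lines attached to $\omega$, and prove that the congruence determines the general $\omega$ for $n\geq7$. For $c=3$ they also describe its lines as multisecants of the rank locus, so generic injectivity in that case is close to their results. We know of no earlier description of the Hilbert schemes of the rank loci themselves for $n>10$.

We answer both questions for all rank loci of positive dimension and codimension at least three, and on an explicit open set. Call $\omega$ \emph{regular} (with respect to $k$) if $X_k(\omega)$ has codimension at least $g$ and $X_{k-1}(\omega)$ is empty or of codimension at least $g+2$. A general form is regular, and so is every form for which $X_k(\omega)$ is smooth of codimension $g$.

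\begin{thm*}
Let $n\geq10$.
\begin{enumerate}[label=\textup{\roman*.}]
\item If $c\geq3$ and $g<n-1$, then $\rho$ is an open immersion of the set of regular forms into the Hilbert scheme. In particular $\rho$ is birational, and $\HH$ is irreducible, rational and generically smooth of dimension $\binom n3-1$.
\item If $n$ is even, $c=3$ and $\omega$ is regular, then the abstract deformations of the Peskine variety $X_k(\omega)$ are unobstructed and come from deformations of $\omega$. Two such varieties with rational singularities are isomorphic if and only if their forms are $\GL(W)$-equivalent.
\item If $n$ is odd and $c=2$, so that the general $X_k(\omega)$ is a hypersurface of degree $\frac{n-3}2$, then $\rho$ is birational onto its image.
\end{enumerate}
\end{thm*}

Part i.~is Theorem \ref{main}, part ii.~is Theorem \ref{peskine} and part iii.~is Corollary \ref{hypersurface}. Finite rank loci, which can occur for a general form only when $n=g+1$, are not treated here. Some lower bound on $n$ is needed: for $n=6$ the rank locus is a pair of planes, shared by a pencil of forms.

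Our main tool is the geometric technique of Kempf, Lascoux and Weyman \cite{We}. It was used in \cite{Ta} to control the normal sheaf of a singular locus defined by maximal minors; the plan of proving injectivity by lifting maps to resolutions is also found in \cite{FF,Ta}. Those papers rely on a cokernel of rank one, which they recover from the canonical class. Here the cokernel has rank $c$, and we work with the normal sheaf instead. We resolve it by a complex of length $g$ (Proposition \ref{resolution}), which is short enough to reach curves, and we read $\omega$ off a sheaf of first syzygies.

The resolution applies to any skew-symmetric map of vector bundles. As a further consequence, a general subscheme of positive dimension defined by the Pfaffians of any order of a homogeneous matrix is unobstructed and has only Pfaffian deformations (Theorem \ref{split}). In codimension three this is due to Mir\'o-Roig \cite{MR}, and the normal module was resolved by Kleppe and Mir\'o-Roig \cite{KM1}. For ideals of minors the corresponding statement can fail in dimensions one and two \cite{KM2}. The generic Pfaffian ideals were resolved in \cite{JPW}, and related computations for their thickenings are in \cite{Pe}.

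In Sect.~\ref{prelim} we fix the notation and define $\rho$ on the regular forms. Sect.~\ref{normal} contains the resolution of the normal sheaf, and Sect.~\ref{cohomology} the cohomology computations. In Sect.~\ref{injectivity} we prove that $\rho$ is an open immersion. Sect.~\ref{cases} deals with Peskine varieties and with homogeneous matrices.

\section{Preliminaries on rank loci}\label{prelim}

\subsection{Pfaffian loci}\label{pfaffian}
We work over $\C$, and projective spaces parametrize lines. Fix $k\geq1$ and $c\geq3$, and put $e=2k+c$ and $g=\binom c2$.

Let $Q$ be a vector bundle of rank $e$ on a smooth variety, $L$ a line bundle and $\varphi$ a section of $\Lambda^2Q^*\otimes L$. Let $X$ be the subscheme defined by the Pfaffians of order $2k+2$ of $\varphi$, and $X^\circ\subset X$ the open subset where the rank is exactly $2k$. Every component of $X$ has codimension at most $g$, and $X$ is Cohen--Macaulay if equality holds for all of them \cite{KL}. We call $\varphi$ \emph{regular} if $X$ is empty or of pure codimension $g$, and $X\setminus X^\circ$ is empty or of codimension at least two in $X$. At a point of $X\setminus X^\circ$ the Pfaffians vanish to order at least two, so $\varphi$ is regular whenever $X$ is smooth of codimension $g$.

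Near a point of $X^\circ$, the form $\varphi$ is the orthogonal sum of a nondegenerate form and a $c\times c$ skew-symmetric matrix whose $g$ entries generate the ideal of $X$. Hence $K=\ker(\varphi|_{X^\circ})$ is a subbundle of rank $c$. If $\varphi$ is regular, the normal sheaf $\NN$ of $X$ satisfies
\begin{equation}\label{normalopen}
\NN|_{X^\circ}=\Lambda^2K^*\otimes L,
\end{equation}
and the first-order deformation $\varphi+\epsilon\psi$ gives the normal field $\psi|_K$.

On a projective variety regularity is an open condition. Over a smooth family of regular sections, the total space of the loci $X$ is Cohen--Macaulay with fibers of the expected dimension, so it is flat.

\subsection{Three-forms and the map $\rho$}\label{threeforms}
On $\PP=\PP(W)$ let $Q=(W\otimes\OO)/\OO(-1)$ and $E=Q^*$. Thus $e=n-1$, and the tangent bundle is $\TT=Q(1)$. We write $x$ for the tautological vector, so that an expression linear in $x$ takes values in $\OO(1)$. The formula
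\[
\varphi(q,q')=\omega(x,q,q')
\]
identifies $\Lambda^3V$ with $\Hh^0(\Lambda^2E(1))=\Hh^0(\Omega^2_{\PP}(3))$, and $X=X_k(\omega)$ is the scheme attached to $\varphi$ as above.

The bundle $\Lambda^2E(1)$ is globally generated. For general $\omega$, therefore, each stratum of constant rank is empty or smooth of the expected codimension. The regular forms make up a dense open set $\UU\subset\PP(\Lambda^3V)$, and $\rho$ is a morphism from $\UU$ to the Hilbert scheme.

Let $\tau:\TT\to\NN$ be the canonical map. Differentiating the local equations $\omega(x,\kappa,\kappa')$, where $\kappa,\kappa'$ are lifts of local sections of $K$, we find
\begin{equation}\label{tau}
\tau(q)(\kappa,\kappa')=\omega(q,\kappa,\kappa')\qquad\text{on }X^\circ.
\end{equation}

For $w\in W$ put $\omega_w=\omega(w,\cdot,\cdot)$, and let $J=\{\omega_w: w\in W\}\subset\Lambda^2V$.

\begin{lem}\label{concise}
If $g<n-1$ and $\omega$ is regular, then $w\mapsto\omega_w$ is injective.
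\end{lem}
\begin{proof}
Suppose that $\omega_w=0$ with $w\neq0$. Then $[w]\in X$, so $X$ has a component of dimension $n-1-g>0$. Away from $[w]$, the form $\varphi$ descends to the bundle $Q/\langle w\rangle$ of rank $2k+c-1$. That component therefore has codimension at most $\binom{c-1}2<g$, a contradiction.
\end{proof}

\subsection{Bott's theorem}
For a non-increasing $\lambda\in\mathbb Z^e$, let $S_\lambda$ be the Schur functor and $|\lambda|=\sum\lambda_p$. On $\PP$, Bott's theorem \cite[Ch.~4]{We} says that
\begin{equation}\label{bott}
\Hh^i(S_\lambda Q(-j))\neq0\iff\text{exactly $i$ entries of $\lambda$ are smaller than $j-i$.}
\end{equation}
In this case the group is $S_\mu W$, with $\mu=(\lambda_1,\dots,\lambda_{e-i},\,j-i,\,\lambda_{e-i+1}+1,\dots,\lambda_e+1)$. We will combine this with the bound
\begin{equation}\label{spectral}
\hh^i(\mathcal F)\leq\sum_{h\geq0}\hh^{i+h}(F_h),
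\end{equation}
valid for any finite resolution $F_\bullet\to\mathcal F$.

\section{A resolution of the normal sheaf $\NN$}\label{normal}

In this section $Q$, $L$ and $\varphi$ are as in Sect.~\ref{pfaffian}. We denote contraction with $q$ by $\iota_q$.

\begin{propo}\label{resolution}
If $\varphi$ is regular, there is an exact sequence
\[
0\to P_g\to\dots\to P_1\to P_0\xrightarrow{\,u\,}\NN\to0
\]
with
\[
P_0=\Lambda^2Q^*\otimes L,\quad P_1=(Q^*\otimes Q)\oplus P_1^+,\quad P_2=(S^2Q\otimes L^{-1})\oplus P_2^+,\quad P_h=P_h^+\ \ (h\geq3),
\]
and with the following properties.
\begin{enumerate}[label=\textup{\roman*.}]
\item On $X^\circ$, the map $u$ is restriction to $K$. On $Q^*\otimes Q$, the differential is $\theta(v\otimes q)=\iota_q(v\wedge\varphi)$.
\item $P_h^+$ is a direct sum of bundles $S_\lambda Q\otimes L^{-j}$ with $\lambda_1\leq c-1$ and $j=h-1+dk$ for some $d\geq1$. If $d=1$, then moreover $\lambda_3\leq1$ and $h\leq c+1$.
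\end{enumerate}
\end{propo}

We begin with the generic case. Let $Q$ be a vector space of dimension $e$, let $A=\Sym(\Lambda^2Q)$, and let $D^\circ\subset D\subset\Lambda^2Q^*$ be the loci of forms of rank $2k$ and of rank at most $2k$. On $\Gr=\Gr(k+c,Q)$ let $F$ be the tautological subbundle, and put
\[
Z=\{(\varphi,F):\varphi|_F=0\}\subset\Lambda^2Q^*\times\Gr,\qquad
\mathcal V=\Lambda^2F^*\otimes\det(Q/F)^{-k-1},\qquad f=\tbinom{k+1}2.
\]
The projection $\pi:Z\to\Lambda^2Q^*$ has image $D$, and $\OO_Z$ has a Koszul resolution with terms $\Lambda^m(\Lambda^2F)$. By \cite[Theorems 5.1.2 and 5.4.1]{We}, there is a $\GL(Q)$-equivariant complex of graded free $A$-modules with terms
\begin{equation}\label{terms}
P_h=\bigoplus_{m-s+f=h}\Hh^s\bigl(\Gr,\Lambda^m(\Lambda^2F)\otimes\mathcal V\bigr)\otimes A
\end{equation}
whose homology in degree $h$ is $R^{f-h}\pi_*(\mathcal V|_Z)$.

\begin{lem}\label{shapes}
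We have $P_h=0$ unless $0\leq h\leq g$. The representations generating the $P_h$ are as described in Proposition \ref{resolution}, with $j=|\lambda|/2$.
\end{lem}
\begin{proof}
The bundle $\Lambda^m(\Lambda^2F)$ is the sum, without multiplicities, of the $S_\alpha F$ with $|\alpha|=2m$ and $\alpha=(a_1-1,\dots,a_r-1\mid a_1,\dots,a_r)$ in Frobenius notation \cite[Proposition 2.3.9]{We}. Equivalently, the set
\[
\Sigma=\{\alpha_p-p+1:1\leq p\leq k+c\}
\]
is obtained from $\{0,1,\dots,k+c-1\}$ by changing some signs, and $m$ is the sum of its positive elements. By Pieri's rule, the summands of $S_\alpha F\otimes\Lambda^2F^*$ correspond to the ways of lowering two elements of $\Sigma$ by one without creating a repetition. Call $\Sigma'$ the resulting set.

We apply Bott's theorem on $\Gr$, adding $k+1-p$ to the $p$-th entry of the weight. The factor $\det(Q/F)^{-k-1}$ gives the first $k$ entries $-1,\dots,-k$, and the remaining entries are the elements of $\Sigma'$. So a summand has cohomology if and only if $\Sigma'$ avoids $\{-1,\dots,-k\}$. The cohomology is then $S_\lambda Q$ in degree $s$, where
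\[
s=k\cdot\#\{y\in\Sigma':y\geq0\},\qquad\lambda_p=z_p-k-1+p,
\]
and $z_1>\dots>z_e$ are the elements of $\Sigma'\cup\{-1,\dots,-k\}$. Note that $j=|\lambda|/2=m-f-1$, and that $\lambda_1\leq c-1$ because $z_1\leq k+c-1$.

For such a summand, none of $-1,\dots,-(k-1)$ lies in $\Sigma$. So $0,\dots,k-1$ lie in $\Sigma$, and since $0$ cannot be lowered, none of them is. Put
\[
B=\{b:1\leq b\leq c-1,\ k+b\in\Sigma\},\qquad \|B\|=\sum_{b\in B}b.
\]
There are two cases.
\begin{enumerate}[label=(\alph*)]
\item $k\in\Sigma$. Then $k$ is not lowered, $m=f+k\#B+\|B\|$ and $s=k(k+1+\#B)$. Put $d=\#B$.
\item $-k\in\Sigma$. Then $m=f-k+k\#B+\|B\|$ and $s=k(k+\#B)$. Put $d=\#B-1$. The element $-k$ must be lowered, and with it the whole string of consecutive elements $-k,-k-1,\dots$ of $\Sigma$. As $c\geq3$, this forces $B\neq\emptyset$ and $\min B\leq2$.
\end{enumerate}
In both cases
\[
h=m-s+f=\|B\|,\qquad j=h-1+dk,\qquad\lambda_{\#B+1}=d.
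\]
In particular $0\leq h\leq g$. If $d=1$, then $\#B\leq2$, so $\lambda_3\leq1$; moreover $h\leq c-1$ in case (a) and $h\leq c+1$ in case (b).

It remains to list the terms with $d=0$. In case (a) we have $B=\emptyset$ and the two smallest elements of $\Sigma$ are lowered, which gives $\Lambda^2Q^*$ with $h=0$. In case (b) with $B=\{1\}$, we lower $-k$ and either the largest or the smallest element of $\Sigma$. This gives $\lambda=0$ and $\lambda=(1,0,\dots,0,-1)$, that is $Q^*\otimes Q$, with $h=1$. In case (b) with $B=\{2\}$, we lower $-k$ and $-k-1$, which gives $S^2Q$ with $h=2$.
\end{proof}

We will use the acyclicity lemma \cite{PS} in the following form. On a smooth variety, a complex of vector bundles in degrees $0,\dots,g$ which is exact outside a closed set of codimension $g$ is a resolution of its zeroth homology, and the latter is zero or Cohen--Macaulay of codimension $g$.

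\begin{lem}\label{generic}
The complex \eqref{terms} resolves an $\OO_D$-module $M$ with $M|_{D^\circ}=\Lambda^2K^*$. Its first two maps can be taken as in Proposition \ref{resolution}.i.
\end{lem}
\begin{proof}
The complex is exact outside $D$, which has codimension $g$. By Lemma \ref{shapes} it resolves a Cohen--Macaulay module $M=R^f\pi_*(\mathcal V|_Z)$.

Over $D^\circ$ we have $K\subset F$, and $\pi$ is the bundle of Lagrangian subspaces $F/K$ of $Q/K$. It has relative dimension $f$ and relative canonical bundle $\det(Q/F)^{-k-1}$. On a Lagrangian Grassmannian, the tautological subbundle and its second exterior power have no cohomology: adding $(k,\dots,1)$ to their weights gives a last entry equal to zero. Hence $R\pi_*\Lambda^2F=\Lambda^2K$ over $D^\circ$, and relative duality gives an equivariant isomorphism $M|_{D^\circ}\cong\Lambda^2K^*$. Since $M$ has no embedded points, it is annihilated by the ideal of $D$.

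The set $D^\circ$ is a single orbit. At one of its points, a map $\Lambda^2Q^*\to\Lambda^2K^*$ which is equivariant for the stabilizer is a multiple of the restriction, as one sees from the action of $\GL(K)$. This identifies $u$.

The map $\theta$ is linear in $\varphi$, and $u\theta=0$. It is nonzero on the traceless endomorphisms and sends the identity to $(e-2)\varphi$. So it provides $e^2$ independent linear relations among the generators of $M$. By Lemma \ref{shapes}, all the linear relations come from the summand $Q^*\otimes Q$ of $P_1$. After an equivariant automorphism of this summand, the differential on it is therefore $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolution}]
A component $S_\lambda Q\otimes A\to S_\mu Q\otimes A$ of the differential is equivariant, and hence of degree $(|\lambda|-|\mu|)/2$ in $\varphi$. We can thus substitute a section of $\Lambda^2Q^*\otimes L$, obtaining a complex with terms $S_\lambda Q\otimes L^{-|\lambda|/2}$ which is exact outside $X$. By the acyclicity lemma it resolves an $\OO_X$-module, locally the pull-back of $M$, which is maximal Cohen--Macaulay.

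By \eqref{normalopen}, this module agrees with $\NN$ on $X^\circ$. Both have depth at least two along $X\setminus X^\circ$: for $\NN$, this is because it is the dual of a coherent sheaf on the Cohen--Macaulay scheme $X$. So both are the direct image of their restriction to $X^\circ$, and they are isomorphic.
\end{proof}

\section{The computation of $\hh^0(X,\NN)$}\label{cohomology}

We return to the setting of Sect.~\ref{threeforms}. From here to the end of the proof of Theorem \ref{main}, we assume that
\[
n\geq10,\qquad c\geq3,\qquad g<e=n-1,
\]
and that $\omega$ is regular. These assumptions imply
\begin{equation}\label{numerics}
k\geq3\qquad\text{and}\qquad 2k>c.
\end{equation}
Indeed, if $c\leq4$ then $2k=n-1-c\geq5$, and if $c\geq5$ then $2k>g-c\geq c$.

\subsection{Vanishing for the higher terms}

\begin{lem}\label{vanishing}
Let $G$ be one of $\OO$, $\Lambda^2E$, $\Lambda^2Q(-1)$. Then $\Hh^i(P_h^+\otimes G)=0$ for all $i\leq h$.
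\end{lem}
\begin{proof}
Put $\varepsilon=1$ if $G=\Lambda^2Q(-1)$, and $\varepsilon=0$ otherwise. Let $S_\lambda Q(-j)$ be a summand of $P_h^+$, with $j=h-1+dk$. Its product with $G$ is a sum of bundles $S_\mu Q(-j-\varepsilon)$ with $\mu_p\leq\lambda_p+\varepsilon$ for all $p$. Suppose that one of them has cohomology in a degree $i\leq h$. By \eqref{bott}, exactly $i$ entries of $\mu$ are smaller than
\[
t=j+\varepsilon-i\geq dk-1+\varepsilon.
\]
Since $i\leq g<e$, we have $t\leq\mu_1\leq c-1+\varepsilon$. So $dk\leq c$, and $d=1$ by \eqref{numerics}. Now $t\geq2+\varepsilon$ while $\mu_3\leq1+\varepsilon$. Hence $i\geq e-2\geq c+4$, which contradicts $i\leq h\leq c+1$.
\end{proof}

\begin{propo}\label{sections}
The map $u$ induces an isomorphism $\Lambda^3V/\langle\omega\rangle\cong\Hh^0(X,\NN)$. In particular $X$ is not empty.
\end{propo}
\begin{proof}
Let $\KK=\ker u$; it is resolved by the $P_h$ with $h\geq1$. By \eqref{bott}, the bundle $S^2Q(-1)$ has no cohomology, and the only cohomology of $E\otimes Q$ is $\Hh^0=\C$. Lemma \ref{vanishing} and \eqref{spectral} give $\hh^0(\KK)\leq1$ and $\hh^1(\KK)=0$. Finally, $\omega$ is a nonzero section of $\KK$.
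\end{proof}

\subsection{The sheaf of relations}
The map $u$ is not the only map from $\Lambda^2E(1)$ to $\NN$ up to scalars, since others factor through $\tau$. For this reason we replace $\KK$ by
\[
\RR=\ker\bigl((u,\tau):\Lambda^2E(1)\oplus\TT\to\NN\bigr).
\]

\begin{lem}\label{relations}
We have $\Hh^i(\RR\otimes\Lambda^2Q(-1))=0$ for $i=0,1$, and $\hh^0(\RR\otimes\Lambda^2E)\leq n$.
\end{lem}
\begin{proof}
For $v\in V$ and local sections $\kappa,\kappa'$ of $K$, we have $(v\wedge\omega)(x,q,\kappa,\kappa')=v(x)\,\omega(q,\kappa,\kappa')$. By \eqref{tau}, the rule
\[
v\otimes q\longmapsto\bigl(-(v\wedge\omega)(x,q,\cdot,\cdot),\ v(x)q\bigr)
\]
defines a map $V\otimes Q\to\RR$. Here and below, identities in $\NN$ need only be checked on $X^\circ$. This map fits into a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&E\otimes Q&\to&V\otimes Q&\to&\TT&\to&0\\
&&\downarrow{\scriptstyle\theta}&&\downarrow&&\|&&\\
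0&\to&\KK&\to&\RR&\to&\TT&\to&0.
\end{array}
\]
So $(V\otimes Q)\oplus P_1^+\to\RR$ is surjective and has the same kernel as $P_1\to\KK$. We obtain a resolution
\[
0\to P_g\to\dots\to P_2\to(V\otimes Q)\oplus P_1^+\to\RR\to0.
\]
We apply \eqref{spectral} to it. By Lemma \ref{vanishing}, only $V\otimes Q$ and $S^2Q(-1)$ can contribute.

Their products with $\Lambda^2Q(-1)$ are sums of bundles $S_\lambda Q(-j)$, where $\lambda$ is a partition with at most three parts and $j\in\{1,2\}$. These have no cohomology by \eqref{bott}, which proves the first claim.

Next, $\Hh^0(Q\otimes\Lambda^2E)=0$. The weights of the two summands of $S^2Q\otimes\Lambda^2E$ are $(2,0,\dots,0,-1,-1)$ and $(1,0,\dots,0,-1)$. After twisting by $\OO(-1)$, only the second has a nonzero $\Hh^1$, and this group is $W$. The second claim follows.
\end{proof}

\section{Reconstruction of $\omega$ and birationality of $\rho$}\label{injectivity}

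We show that $X$ determines $\RR$, that $\RR$ determines $J$, and that $J$ determines $\omega$. Objects attached to a second regular form $\omega'$ carry a prime.

\begin{lem}\label{sameR}
If $X=X'$, then $\RR\cong\RR'$.
\end{lem}
\begin{proof}
The sheaf $\NN$ and the map $\tau$ depend only on $X$. By Lemma \ref{relations}, every map $\Lambda^2E(1)\to\NN$ lifts uniquely through $(u,\tau)$. As $\Lambda^2E$ is simple, we get
\[
u'=au+\tau b,\qquad a\in\C,\quad b\in\Hom(\Lambda^2E(1),\TT).
\]
Symmetrically, $u=a'u'+\tau b'$. If $a=0$, then $u$ factors through $\tau$, against the uniqueness of its lift. So $a\neq0$, and the automorphism $(\psi,\xi)\mapsto(a\psi,\xi+b\psi)$ of $\Lambda^2E(1)\oplus\TT$ carries $\RR'$ onto $\RR$.
\end{proof}

Every $w'\in W$ is a section of $Q$, so there is a bilinear map, functorial in $\RR$,
\begin{equation}\label{mult}
W\otimes\Hom(\Lambda^2Q,\RR)\to\Hom(Q,\RR),\qquad w'\otimes\sigma\mapsto\sigma(w'\wedge\cdot).
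\end{equation}

\begin{lem}\label{kernel}
There is an isomorphism $W\cong\Hom(\Lambda^2Q,\RR)$ under which the kernel of \eqref{mult} becomes the annihilator in $W\otimes W$ of $S^2V\oplus J\subset V\otimes V$.
\end{lem}
\begin{proof}
For $w\in W$ define $\sigma_w:\Lambda^2Q\to\Lambda^2E(1)\oplus\TT$ by
\[
\sigma_w(q\wedge q')=\bigl(-(\omega_w\wedge\omega)(x,q,q',\cdot,\cdot),\ \varphi(q,w)q'-\varphi(q',w)q+\varphi(q,q')w\bigr).
\]
We have $\iota_x(\omega_w\wedge\omega)=\varphi(\cdot,w)\wedge\omega+\omega_w\wedge\varphi$. Since $\varphi$ annihilates $K$, the value of this four-form on $(q,q',\kappa,\kappa')$ is
\[
\varphi(q,w)\,\omega(q',\kappa,\kappa')-\varphi(q',w)\,\omega(q,\kappa,\kappa')+\varphi(q,q')\,\omega(w,\kappa,\kappa').
\]
By \eqref{tau}, $\sigma_w$ takes values in $\RR$. The two components of $\sigma_w(w'\wedge q)$ are
\begin{gather}
\bigl(\omega(w,w',\cdot)\wedge\omega+\omega_w\wedge\omega_{w'}\bigr)(x,q,\cdot,\cdot),\label{first}\\
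\omega(x,w',w)\,q+\varphi(w,q)w'+\varphi(w',q)w.\label{second}
\end{gather}
We determine the tensors in $W\otimes W$ on which both vanish. Write such a tensor as $z+s$, with $z$ skew-symmetric and $s$ symmetric. If $s=0$ and $\omega(\cdot,z)=0$, then \eqref{first} and \eqref{second} vanish.

Conversely, suppose that \eqref{second} vanishes on $z+s$. As an endomorphism of $Q_x$, the sum of its last two terms has trace $\varphi(w,w')+\varphi(w',w)=0$. Taking traces, we get $\omega(x,z)=0$ for all $x$. What remains says that $\bar s\circ\varphi=0$, where $\bar s:E_x\to Q_x$ is induced by $s:V\to W$. After transposing, we find that $s(x^\perp)$ lies in the kernel of $\omega_x$ for all $x$.

If $s$ were invertible, this kernel would contain a hyperplane, and so $\omega=0$. If $s$ were nonzero and not invertible, then $s(x^\perp)=s(V)$ for general $x$. We would get $\omega_w=0$ for all $w\in s(V)$, against Lemma \ref{concise}. Hence $s=0$.

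The tensors in question are thus the skew-symmetric $z$ with $\omega(\cdot,z)=0$, and these form the annihilator of $S^2V\oplus J$. In particular $w\otimes w$ is not among them if $w\neq0$, so $w\mapsto\sigma_w$ is injective. It is an isomorphism by Lemma \ref{relations}.
\end{proof}

\begin{propo}\label{torelli}
If $X=X'$, then $\omega$ and $\omega'$ are proportional.
\end{propo}
\begin{proof}
An isomorphism $\RR'\to\RR$, given by Lemma \ref{sameR}, is compatible with the maps \eqref{mult}. By Lemma \ref{kernel}, it induces an automorphism of $W$ whose transpose $\gamma\in\GL(V)$ satisfies
\[
(1\otimes\gamma)(S^2V\oplus J)=S^2V\oplus J'.
\]
Applying this to $v\otimes v$, we obtain $v\wedge\gamma(v)\in J'$ for every $v\in V$.

Suppose that $\gamma$ is not a scalar. The lines $\langle v,\gamma(v)\rangle$ then cover a dense subset of $\PP(V)$, so they move in a family of dimension at least $n-2$. Hence the forms of rank two in $\PP(J')\cong\PP(W)$ make up a set of dimension at least $n-2$. But this set is contained in $X'$, which has codimension $g\geq3$. So $\gamma$ is a scalar, and $J=J'$.

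Every element of $J$ vanishes on $(x,\kappa)$ when $\kappa$ is a local section of $K$. The same then holds for every $\omega'_w$, that is, $\omega'(x,\kappa,\cdot)=0$ on $X^\circ$. Therefore $u(\omega')=0$, and $\omega'\in\langle\omega\rangle$ by Proposition \ref{sections}.
\end{proof}

\begin{thm}\label{main}
For $n\geq10$, $c\geq3$ and $g<n-1$, the morphism $\rho$ is an open immersion of $\UU$ into the Hilbert scheme.
\end{thm}
\begin{proof}
The differential of $\rho$ at $[\omega]$ is the map $\Lambda^3V/\langle\omega\rangle\to\Hh^0(X,\NN)$ induced by $u$, which is bijective by Proposition \ref{sections}. So the completed local ring of the Hilbert scheme at $[X]$ surjects onto that of $\UU$ at $[\omega]$. The former is a quotient of a power series ring in $\dim\UU$ variables and the latter is such a ring, so the surjection is an isomorphism. Thus $\rho$ is \'etale. It is injective by Proposition \ref{torelli}, hence an open immersion.
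\end{proof}

\begin{coro}\label{hypersurface}
Let $n\geq11$ be odd. The map $\PP(\Lambda^3V)\dashrightarrow\PP(S^{(n-3)/2}V)$ sending $\omega$ to the Pfaffian of $\varphi$ is birational onto its image.
\end{coro}
\begin{proof}
For general $\omega$, the Pfaffian hypersurface is smooth where $\varphi$ has corank two, and it is singular where the corank is at least four. The rank locus with $c=4$ is Cohen--Macaulay and generically smooth, hence reduced. It is therefore determined by the hypersurface, and it determines $[\omega]$ by Theorem \ref{main}.
\end{proof}

\section{Peskine varieties and homogeneous matrices}\label{cases}

\subsection{The case $c=3$}
Let $n=2k+4\geq10$ and let $\omega$ be regular. The Buchsbaum--Eisenbud complex \cite{BE} reads
\begin{equation}\label{BE}
0\to\OO(-2k-1)\to Q(-k-1)\to E(-k)\to\OO\to\OO_X\to0.
\end{equation}
So $X$ is Gorenstein of dimension $n-4$, with canonical sheaf $\OO_X(-3)$. The generic locus $D$ has rational singularities \cite[\S6.4]{We}, and the universal rank locus is locally the product of $D$ with a smooth variety. Hence the general $X$ has rational singularities.

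\begin{thm}\label{peskine}
Every abstract deformation of $X$ is induced by a deformation of $\omega$, and the Kuranishi space of $X$ is smooth of dimension
\[
\binom n3-n^2+\dim\Aut(X).
\]
If $X$ has rational singularities and $\omega'$ is regular, the isomorphisms $X\to X'$ are exactly the elements of $\PGL(W)$ taking $[\omega]$ to $[\omega']$.
\end{thm}
\begin{proof}
Since $k\geq3$, the first three terms of \eqref{BE} and their twists by $\OO(1)$ have no cohomology, by \eqref{bott}. So $\Hh^0(\OO_X)=\C$, $\Hh^0(\OO_X(1))=V$, and neither sheaf has higher cohomology. The Euler sequence gives $\hh^0(\TT|_X)=n^2-1$ and $\Hh^1(\TT|_X)=0$.

By the last vanishing, the forgetful map from embedded to abstract deformations is smooth. Theorem \ref{main} now shows that the Kuranishi space is smooth and that all deformations come from $\omega$. The tangent space is the cokernel of $\Hh^0(\TT|_X)\to\Hh^0(\NN)$, and the kernel of this map is the Lie algebra of $\Aut(X)$. This gives the dimension.

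If $X$ has rational singularities, it is a Fano variety with canonical singularities, so its Picard group is torsion-free \cite[Proposition 2.1.2]{IP}. An isomorphism $X\to X'$ preserves the canonical sheaf $\OO(-3)$, and hence $\OO(1)$. It is therefore induced by a unique projectivity, which takes $[\omega]$ to $[\omega']$ by Proposition \ref{torelli}. The converse is clear.
\end{proof}

\begin{rmk}
For $n=10$ the theorem applies to every smooth Peskine sixfold. The component $\HH$ has dimension $119$, and $\binom{10}3-10^2=20$ is the number of moduli of the fourfolds of \cite{DV}.
\end{rmk}

\subsection{Pfaffians of homogeneous matrices}
We finally apply Proposition \ref{resolution} on $\PP^N$, with $Q$ a direct sum of $e=2k+c$ line bundles and $k\geq1$, $c\geq3$ arbitrary.

\begin{thm}\label{split}
Let $\varphi$ be a regular homogeneous skew-symmetric matrix of order $e$ on $\PP^N$, where $N>g$, and let $X$ be defined by its Pfaffians of order $2k+2$. Then the Hilbert scheme is smooth at $[X]$, and a neighborhood of $[X]$ consists of schemes defined by matrices with the same degrees. If all the entries have degree $a\geq1$, its dimension at $[X]$ is
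\[
\binom e2\binom{N+a}N-e^2.
\]
\end{thm}
\begin{proof}
The $P_h$ are sums of line bundles, so they have no cohomology in degrees $1,\dots,g$. By \eqref{spectral} we have $\Hh^1(\ker u)=0$, and $\Hh^0(P_0)\to\Hh^0(\NN)$ is surjective. Choose an affine space of matrices through $\varphi$ whose tangent space maps isomorphically onto $\Hh^0(\NN)$. As in the proof of Theorem \ref{main}, it is \'etale over the Hilbert scheme at $\varphi$.

If $Q$ is trivial and $L=\OO(a)$, all the summands of $P_1,\dots,P_g$ other than $Q^*\otimes Q$ have negative degree. Hence $\hh^0(\ker u)=e^2$.
\end{proof}

\begin{rmk}
For $(e,k,a,N)=(6,1,1,7)$ the scheme $X$ is a canonical curve of genus $8$. The formula gives $84=\dim\mathcal M_8+\dim\PGL_8$, in agreement with Mukai's description of the general such curve as a linear section of $\Gr(2,6)$ \cite{Mu}.
\end{rmk}

\end{document}
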